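\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\inte}{\operatorname{int}}

\title{Substitution cut-and-project tilings with $2n$-fold rotational
symmetry for all $n\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

We consider rhombus tilings that come both from a substitution and from
cut-and-projection. The Planar Rosa substitution tilings of Kari and Lutfalla
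have global $2n$-fold rotational symmetry and are discrete planes. Those
authors asked whether these tilings, or others, have the stronger
cut-and-project property. We show that for $n\geq4$ the Planar Rosa tilings
have no Euclidean window. We then construct, for every $n\geq4$, a primitive
substitution tiling by labelled rhombuses that has global $2n$-fold symmetry
and a regular Euclidean window. The labels can be dropped if $n$ is a power of
two, and for every $n$ if the internal space is allowed a profinite factor.
All the new tilings have pure point diffraction, and their lifts can be made
almost as thin as those of de Bruijn's multigrid tilings.

The substitutions multiply a discrete surface of $\R^n$ by a matrix built from
a Pisot unit and round the result. A monotonicity property of rounding gives
tileability, and a covering argument shows that the boundary of the window has
measure zero.

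\paragraph{Keywords:} rhombus tilings, substitutions, cut-and-project sets,
rotational symmetry, pure point diffraction, Pisot units

\tableofcontents

\section{Introduction}

Take an edge-to-edge tiling of the plane by unit rhombuses with $n$ edge
directions. If each direction is replaced by a basis vector of $\R^n$, the
tiling becomes a surface made of unit squares, called its \emph{lift}. The
tiling is a \emph{discrete plane} when the lift stays at bounded distance from
a plane $\E$. It is \emph{cut-and-project} when, moreover, the vertices of the
lift are selected by a \emph{window}: an integer point is a vertex if its
image in an \emph{internal space} falls in a given compact set. In the
\emph{Euclidean} case this image is the projection to $\E^\perp$. The general
theory \cite{BG13} also lets it record congruence classes.

The two notions are far apart. The first only confines the vertices to a tube,
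and survives arbitrary local rearrangements of tiles. The second determines
the vertices. If the window is \emph{regular}, which essentially means that
its boundary has measure zero, it also forces pure point diffraction.

Penrose tilings are cut-and-project \cite{dB81}, are generated by a primitive
substitution on marked rhombuses, and can have a rotational symmetry that no
periodic tiling has. One would like these three properties together in every
order of symmetry. Multigrids provide symmetry and a window \cite{Lut21}. The
Sub Rosa tilings of Kari and Rissanen \cite{KR16} provide symmetry and a
substitution. The Planar Rosa tilings, built by Kari and Lutfalla for odd $n$
in \cite{KL20} and for even $n$ in \cite{KL22}, have global $2n$-fold symmetry,
come from a primitive substitution, and are discrete planes. The introduction
of \cite{KL22} leaves two questions open. Are these tilings cut-and-project?
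Does some other construction give cut-and-project tilings?

Sub Rosa and Planar Rosa are \emph{edgeword substitutions}: the same palindrome
of edges and bisected rhombuses runs along every side of every inflated tile.
Planar Rosa is also \emph{contracting} along $\E^\perp$, and its edgeword is a
word followed by its mirror image. Precise definitions are in
Sections~\ref{sec:settings} and~\ref{sec:lifted}. For Euclidean windows the
answer to the first question is negative.

\begin{theorem}\label{th:negative}
Let $n\geq4$ and let $\sigma$ be a primitive edgeword substitution. Suppose
that the edgeword has even length, or that $\sigma$ is contracting and $n$ is
not a power of two. Then no tiling legal for $\sigma$ is a Euclidean
cut-and-project tiling. This applies in particular to the Planar Rosa tilings.
\end{theorem}

Our main result answers the second question positively.

\begin{theorem}\label{th:main}
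Let $n\geq4$ and $\varepsilon>0$. There are non-periodic rhombus tilings
$\T_1$ and $\T_{2n}$, both with global $2n$-fold rotational symmetry, such
that:
\begin{enumerate}
\item[(a)] $\T_1$ is a regular Euclidean cut-and-project tiling and a legal
fixed point of a primitive substitution on finitely many labelled rhombuses.
If $n$ is a power of two, this is a contracting edgeword substitution without
labels.
\item[(b)] $\T_{2n}$ is a regular cut-and-project tiling, with an internal
space that has a $2n$-adic part, and a legal fixed point of a primitive
contracting edgeword substitution without labels.
\item[(c)] Both vertex sets have pure point diffraction.
\item[(d)] In the maximum norm, both lifts stay within $\frac12+\varepsilon$
of $\E$ and contain every integer point closer than $\frac12-\varepsilon$
to $\E$.
\end{enumerate}
\end{theorem}

Part (b) strengthens the main theorems of \cite{KL20,KL22} within their own
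class of substitutions. Part (a) gives a window of the same kind as for Penrose
tilings, and its labels generalize de Bruijn's index of a vertex. To compare
with (d), the vertices of the multigrid tiling with offsets $\frac12$ are the
integer points closer than $\frac12$ to $\E$. Together, the two theorems
determine when the features of (a) and (b) can be combined.

\begin{corollary}
Let $n\geq4$. Some primitive contracting edgeword substitution admits a legal
Euclidean cut-and-project tiling with global $2n$-fold symmetry if and only if
$n$ is a power of two.
\end{corollary}

Section~\ref{sec:settings} fixes the vocabulary and Section~\ref{sec:lifted}
the linear algebra. Theorem~\ref{th:negative} is proved in
Section~\ref{sec:rosa}. Section~\ref{sec:rounding} shows that a slightly bent
plane of $\R^n$ can be rounded to a tiling. This plays the role that Kenyon's
criterion has in \cite{KL20}. Section~\ref{sec:main} defines the substitutions
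and proves Theorem~\ref{th:main}. Two standard facts are proved in the
Appendices. Our expansion factors are large, and we do not claim that the
windows are polytopes.

Substitution and projection have been compared from other angles. Harriss
\cite{Har04} treated canonical windows and found a quadratic condition on the
slope, which fails for odd $n\geq7$. Harriss, Koivusalo and Walton \cite{HKW25}
characterize the Euclidean cut-and-project sets that are substitutional in the
sense of local derivability. Their criterion tests a given window, whereas we
need to find a window that selects the vertices of a symmetric rhombus tiling.
It includes unimodularity of the expansion, and the link between non-unit
factors and $p$-adic internal spaces goes back to Baake, Moody and Schlottmann
\cite{BMS98}. Proposition~\ref{prop:unit} is a version of this obstruction. We
prove it directly, since our internal space can be disconnected and we allow
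any compact window.

The construction also borrows several ideas. Rounding is de Bruijn's
dualization of multigrids \cite{dB81,GR86}, here applied to bent grid lines.
Along an edge it produces billiard words, as in \cite{KL20}. Approximating
edges inflated by a high power of the expansion is a device of Kenyon
\cite{Ken96}. That an open piece of window, spread by self-similarity, controls
the whole tiling is the principle behind the coincidence criteria of Lee
\cite{Lee07} and of Mercat and Akiyama \cite{MA18}; see also \cite{LAL20}.

\section{Settings}\label{sec:settings}

\paragraph{Rhombus tilings.}
Fix $n\geq4$. The plane is $\CC$, with its real scalar product
$\langle\cdot,\cdot\rangle$. Put $\xi=e^{\mathrm i\pi/n}$ and $v_k=\xi^k$ for
$0\leq k<n$. For odd $n$ these are the $n$-th roots of unity up to sign and
order. A \emph{tile} is a translate of a rhombus
$T_{j,k}=[0,1]v_j+[0,1]v_k$ with $j<k$. Tilings are edge-to-edge, and a
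\emph{patch} is a finite set of tiles that meet edge-to-edge. A tiling has
\emph{global $2n$-fold symmetry} if some rotation of angle $\pi/n$ preserves
it.

\paragraph{Substitutions.}
Tiles may carry labels from a finite set, and \emph{prototiles} are tiles up to
translation. A \emph{substitution} with expansion $\lambda\in\CC$,
$|\lambda|>1$, assigns to each tile $t$ a patch $\sigma(t)$, its
\emph{metatile}, with $\sigma(t+z)=\sigma(t)+\lambda z$. It acts on a set of
tiles by taking the union of their metatiles, so neighbouring metatiles may
share tiles. Every $\sigma^k(t)$ is required to be a patch. A patch is
\emph{legal} if it appears in some $\sigma^k(t)$, and a tiling is legal if all
its patches are. The substitution is \emph{primitive} if for some $k$ each
$\sigma^k(t)$ contains all the prototiles.

An \emph{edgeword} is a palindrome in which each letter stands for a unit edge
or for a diagonal of a unit rhombus. A substitution on unlabelled tiles is an
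\emph{edgeword substitution} if there is one edgeword such that, for all $t$:
\begin{itemize}
\item $\sigma(t)$ covers $\lambda t$;
\item each side of $\lambda t$ is divided, as the edgeword prescribes, into
edges and diagonals of tiles of $\sigma(t)$;
\item each tile of $\sigma(t)$ lies in $\lambda t$, or is bisected by a side
and has one half in $\lambda t$.
\end{itemize}
These are the vertex-hierarchic substitutions used in \cite{KR16,KL20,KL22}.

\paragraph{Lifting to $\R^n$.}
Let $e_0,\dots,e_{n-1}$ be the standard basis of $\R^n$. The norm $\|\cdot\|$
is the maximum norm, while orthogonality has its usual meaning. Define
\[
\Pi x=\sum_k x_kv_k,\qquad
\iota(z)=\tfrac2n\big(\langle v_k,z\rangle\big)_{0\leq k<n},\qquad
\E=\iota(\CC),\qquad x^*=x-\iota(\Pi x).
\]
Then $\Pi\iota$ is the identity, $\ker\Pi=\E^\perp$, and $x^*$ is the
orthogonal projection of $x$ to $\E^\perp$. Also $|\Pi x|\leq n\|x\|$.

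An \emph{integer face} is a face of a cube $x+[0,1]^n$ with $x\in\Z^n$, and a
\emph{square} is an integer face of dimension two. A \emph{surface} is a union
$S$ of squares that $\Pi$ maps bijectively onto $\CC$. Every surface projects
to a tiling. Conversely, every tiling with a vertex at $0$ is the projection of
a surface, and the lift of a tiling or of a connected patch is unique up to an
integer translation \cite{Lev88}. We use the same name for a tile and its lift.
We write $\Lambda=S\cap\Z^n$ for the set of vertices and $s:\CC\to S$ for the
inverse of $\Pi$. On each tile $s$ is affine with Lipschitz constant at most
$1/\sin(\pi/n)$, so $s$ is $\frac n2$-Lipschitz.

\paragraph{Cut-and-project tilings.}
For an integer $q\geq1$ let $\Z_q=\varprojlim\Z/q^k\Z$, which is trivial for
$q=1$. For $x\in\Z^n$ put $x^\diamond=(x^*,x)\in\E^\perp\times\Z_q^n$. The
\emph{internal space} $H_q$ is the closure of $(\Z^n)^\diamond$. It is a
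locally compact abelian group, with Haar measure $\mu$. Interiors and
boundaries of windows are taken in $H_q$.

\begin{definition}
A tiling is \emph{cut-and-project over $H_q$} if there is a compact set
$W\subset H_q$ such that
\[
\{x\in\Z^n: x^\diamond\in\inte W\}\subset\Lambda\subset
\{x\in\Z^n: x^\diamond\in W\}.
\]
It is \emph{Euclidean} if $q=1$. It is \emph{regular} if $W$ can be chosen to
be the closure of its interior, with $\mu(\partial W)=0$ and with no point
$x^\diamond$ on $\partial W$.
\end{definition}

We use the following theorem of Schlottmann \cite{Sch00}; see also
\cite[Chapter 9]{BG13}. Let $H$ be a locally compact abelian group, and let
$\mathcal L$ be a lattice in $\CC\times H$ that projects injectively to $\CC$
and densely to $H$. Let $W\subset H$ be non-empty, compact, equal to the
closure of its interior, and with boundary of measure zero. Then
$\{z:(z,a)\in\mathcal L,\ a\in W\}$ has pure point diffraction.

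In our setting $\Pi$ may have a kernel $K$ on $\Z^n$, as it does for Penrose
tilings. The group $K^\diamond$ is discrete, so $H_q\to H_q/K^\diamond$ is open
and is a local isomorphism. The theorem therefore applies to $H_q/K^\diamond$,
the lattice $\Z^n/K$ and the image of $W$. Hence \emph{the vertex set of a
regular cut-and-project tiling has pure point diffraction}.

\section{Lifted substitutions and the internal space}\label{sec:lifted}

Rotation by $\pi/n$ and complex conjugation lift to the signed permutations
\[
\rho:\ e_k\mapsto e_{k+1}\ (k<n-1),\ \ e_{n-1}\mapsto-e_0,\qquad
\tau:\ e_0\mapsto e_0,\ \ e_k\mapsto-e_{n-k}\ (k>0).
\]
We have $\Pi\rho x=\xi\,\Pi x$, $\Pi\tau x=\overline{\Pi x}$, $\rho^n=-I$ and
$\tau\rho\tau=\rho^{-1}$. The eigenvalues of $\rho$ are the $\xi^j$ with $j$
odd, and $\E$ is the invariant plane with eigenvalues $\xi^{\pm1}$.

Let $\V$ be the sum of the invariant planes whose eigenvalues are primitive
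$2n$-th roots of unity. Write $\V=\E\oplus\F$ with $\F\subset\E^\perp$. Since
$n\geq4$, we have $\F\neq0$. The root $\xi^j$, $j$ odd, fails to be primitive
exactly when $(\xi^j)^{2n/p}=1$ for an odd prime $p\mid n$. So the orthogonal
projection onto $\V$ is
\begin{equation}\label{eq:P}
P=\prod_{p\mid n,\ p\text{ odd prime}}
\Big(I-\frac1p\sum_{i=0}^{p-1}\rho^{2ni/p}\Big).
\end{equation}
Its entries are rational, with odd denominators dividing $n$. If $n$ is a power
of two then $P=I$. The group $L_\V=\Z^n\cap\V$ is a lattice in $\V$, and it is
a $\Z[\xi]$-module with $\xi$ acting as $\rho$. We call $h(x)=x-Px$ the
\emph{index} of $x$. The group $h(\Z^n)$ is discrete.

\begin{lemma}\label{lem:algebra}
We have $\E\cap\Z^n=\{0\}$ and $H_1=\F+h(\Z^n)$, so $\F$ is open in $H_1$. For
each open ball $U$ of $\F$ centred at $0$ there is $R>0$ such that every point
of $\CC$ is within $R$ of some $\Pi y$ with $y\in L_\V$ and $y^*\in U$.
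\end{lemma}

\begin{proof}
Cyclotomic polynomials are irreducible, so the $\rho$-orbit of a non-zero
rational vector of $\V$ spans $\V$. Hence neither $\E$ nor $\F$ contains such a
vector. In particular no non-zero vector of the lattice dual to $L_\V$ is
orthogonal to $\E$. By Kronecker's theorem $\{y^*:y\in L_\V\}$ is dense in
$\F$, which gives the formula for $H_1$. It also gives $\V=L_\V+\E+U$. As
$\V/L_\V$ is compact, we may replace $\E$ in this identity by
$\iota(\{|z|<R\})$ for some $R$. Decomposing the points of $\E$ accordingly
proves the last claim.
\end{proof}

An edgeword substitution lifts to $\R^n$ as in \cite[Section 3]{KL20}. Let
$Me_k\in\Z^n$ be the lift of the path that the edgeword traces from $0$ to
$\lambda v_k$. The lifted substitution satisfies $\sigma(t+y)=\sigma(t)+My$ for
$y\in\Z^n$. All sides carry the same word, so $Me_k=\rho^kMe_0$. Thus
$M=f(\rho)$ and $\lambda=f(\xi)$ for some $f\in\Z[X]$. We call $\sigma$
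\emph{contracting} if all eigenvalues of $M$ on $\E^\perp$ have modulus less
than one. The number
\begin{equation}\label{eq:norm}
N=\det(M|_\V)=|\lambda|^2\det(M|_\F)
\end{equation}
is the norm of $\lambda$ in $\Q(\xi)$. It is a positive integer, and it equals
$1$ exactly when $\lambda$ is a unit of $\Z[\xi]$.

For example, let $n=4$, and write $0$ for an edge and $2$ for the diagonal of a
square. The Sub Rosa edgeword $020020$ has $\lambda=4+2\sqrt2$, which is not a
unit. The edgeword $02020$ has $\lambda=3+2\sqrt2$, which is a unit, and
$Me_0=(3,2,0,-2)$. As $a$ goes from $0$ to $1$, the first coordinate of $aMe_0$
is a half-integer at $a=\frac16,\frac12,\frac56$, and the second and fourth are
half-integers at $a=\frac14,\frac34$. In increasing order these events spell
$02020$. Our construction reads entire metatiles from $M$ in this way.

\section{Planar Rosa substitution tilings}\label{sec:rosa}

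If $\lambda$ is not a unit, a Euclidean window forces the vertices of a large
metatile to recur after a short translation, and this produces a period.

\begin{proposition}\label{prop:unit}
If a primitive edgeword substitution admits a legal Euclidean cut-and-project
tiling, then its expansion $\lambda$ is a unit of $\Z[\xi]$.
\end{proposition}

\begin{proof}
Let $S$ be the lift of the tiling and $W\subset H_1$ its window. Lift each
prototile $t$ with its corner at $0$. Call $y\in\Z^n$ an \emph{occurrence} of
$\sigma^k(t)$ if $\sigma^k(t)+y\subset S$. Let $B_k(t)$ be the closure of the
set of $y^*$ over all occurrences. Since $W$ is closed,
\begin{equation}\label{eq:inW}
x^*+B_k(t)\subset W\quad\text{for every vertex $x$ of }\sigma^k(t).
\end{equation}
In particular $B_k(t)$ is compact.

\emph{Step 1: some $B_0(t)$ has interior.} Let $x\in\Z^n$ with $\|x^*\|<1$,
and let $t+y$ be a square of $S$ whose projection contains $\Pi x$. Both
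$\Pi(x-y)$ and $(x-y)^*$ are uniformly bounded, so $x-y$ lies in a fixed finite
set. Thus finitely many translates of the closed sets $B_0(t)$ cover the open
unit ball of $H_1$, and one of these sets has interior. Fix such a $t$ and drop
it from the notation. Then $B_0$ contains a translate of $2U$, where $U$ is an
open ball of $\F$ centred at $0$.

\emph{Step 2: $B_k$ contains a set $\beta_k+2M^kU$.} Any finitely many
occurrences $y$ of $t$ lie in one connected legal patch. Its image under
$\sigma^k$ is legal, so it appears in the tiling by Lemma~\ref{lem:rep}(a) of
the Appendices. Hence there is $b\in\Z^n$ with $M^ky^*+b^*\in B_k$ for all
these $y$. Let the finite set increase to the set of all occurrences. The
vectors $b^*$ stay bounded, and a limit point $\beta$ satisfies
$M^kB_0+\beta\subset B_k$. The claim follows.

\emph{Step 3: a local period.} By \eqref{eq:norm}, the symmetric convex set
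$\{d\in\V:|\Pi d|<r,\ d^*\in M^kU\}$ has volume proportional to
$r^2N^k|\lambda|^{-2k}$. Minkowski's theorem gives a non-zero $d\in L_\V$ with
\[
d^*\in M^kU,\qquad |\Pi d|\leq c_1N^{-k/2}|\lambda|^k,
\]
where $c_1$ does not depend on $k$. Choose an occurrence $y$ of $\sigma^k(t)$
with $y^*$ in the neighbourhood $\beta_k+M^kU$ of $\beta_k$. Then
$(y+d)^*\in\inte B_k$. By \eqref{eq:inW}, every vertex $x$ of $\sigma^k(t)$
satisfies $(x+y+d)^*\in\inte W$, so $x+y+d\in\Lambda$. Now $\Pi$ is injective
on $S$, and $\sigma^k(t)$ covers $\lambda^kt$. Therefore $x+d$ is again a
vertex of $\sigma^k(t)$ whenever $\Pi(x+d)\in\lambda^kt$.

\emph{Step 4: a global period.} Suppose $N\geq2$. Take $k$ large enough for
Lemma~\ref{lem:rep}(b) to apply and for $c_1N^{-k/2}$ to be less than its
constant $c$. Let $x'\in\Lambda$. The patch meeting the disc of radius
$c|\lambda|^k$ about $\Pi x'$ has a copy in $\sigma^k(t)$, with the disc placed
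inside $\lambda^kt$. Step 3 applied to this copy gives $x'+d\in\Lambda$. So
$\Lambda+d\subset\Lambda$. As $W$ is bounded, $d^*=0$, which contradicts
$\E\cap\Z^n=\{0\}$.
\end{proof}

The proof is unchanged if the tiles carry labels, such as orientations, as long
as all sides have the same edgeword.

\begin{proof}[Proof of Theorem~\ref{th:negative}]
We check that $\lambda$ is not a unit. In a palindrome of even length each
letter occurs an even number of times, so in that case $\lambda\in2\Z[\xi]$.
Now let $\sigma$ be contracting and let $p$ be an odd prime dividing $n$. The
conjugates of the algebraic integer $f(\xi^p)$ are eigenvalues of $M$ on
$\V^\perp\subset\E^\perp$. They all have modulus less than one, so
$f(\xi^p)=0$. Hence $\lambda^p=f(\xi)^p\equiv f(\xi^p)=0$ modulo $p\Z[\xi]$.
\end{proof}

\section{Tileability by rounding}\label{sec:rounding}

The goal of this section is Proposition~\ref{prop:round}, which turns a
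slightly bent copy of $\E$ into a surface.

\begin{definition}[Rounding and fillings]
For $a\in\Z+\frac12$ let $[a]$ be the interval $[a-\frac12,a+\frac12]$. For
other $a\in\R$ let $[a]$ consist of the nearest integer. The \emph{rounding} of
$x\in\R^n$ is the integer face $C(x)=[x_0]\times\dots\times[x_{n-1}]$.

A \emph{filling} of an integer face $C$ is a union of faces of $C$ of dimension
at most two that $\Pi$ maps bijectively onto $\Pi C$.
\end{definition}

All points of $C(x)$ are within $\frac12$ of $x$, and $\dim C(x)$ is the number
of coordinates of $x$ in $\Z+\frac12$. Rounding commutes with $\rho$, with
$\tau$ and with integer translations. A face of dimension at most two is its
own unique filling. For larger faces we use coherent subdivisions \cite{BS92}.

\begin{lemma}\label{lem:fill}
Every integer face $C$ has a filling. If $\tau C=C$ and, for even $n$, no edge
of $C$ is parallel to $e_{n/2}$, then $C$ has a $\tau$-invariant filling.
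\end{lemma}

\begin{proof}
Any three edge directions of $C$ support a non-zero vector $c$ with $\Pi c=0$.
It is unique up to scale and its three entries are non-zero. Choose a linear
form $\psi$ that vanishes on none of these vectors, and minimize $\psi$ on each
non-empty fibre $C\cap\Pi^{-1}(z)$.

A minimizer has at most two non-integer coordinates, since otherwise it could
be improved along some $\pm c$. If $y,y'$ are minimizers in one fibre, so is
their midpoint. Then $y-y'$ has at most two non-zero entries, and
$\Pi(y-y')=0$ gives $y=y'$. Next, let a minimizer $y$ lie in the relative
interior of a face $G$, and let $y'\in G$. If some $y''$ in the fibre of $y'$
were better than $y'$, then $y+a(y''-y')$ would lie in $C$ for small $a>0$ and
be better than $y$. So all of $G$ consists of minimizers. Hence the minimizers
form a filling.

If $\tau C=C$ and $\psi\tau=\psi$, this filling is $\tau$-invariant. Such a
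$\psi$ can be chosen unless $\tau c=-c$ for some $c$. In that case the
involution $\tau$ permutes the three axes supporting $c$, so it preserves one
of them, and it acts on it by $-1$. Only the axis of $e_{n/2}$ has this
property.
\end{proof}

We shall need continuous approximations of rounding. For $i\geq3$ let
$\theta_i:\R\to\R$ be the nearest integer at distance at least $1/i$ from
$\Z+\frac12$, and interpolate affinely on the remaining intervals. Apply
$\theta_i$ to vectors coordinatewise. It commutes with $\rho$, $\tau$ and
integer translations, it satisfies $\|\theta_i(x)-x\|\leq\frac12$, and
\begin{equation}\label{eq:limit}
x^{(i)}\to x\ \text{ and }\ \theta_i(x^{(i)})\to y
\quad\Longrightarrow\quad y\in C(x).
\end{equation}
The same holds along subsequences. Recall also that, by Brouwer's fixed point
theorem, a continuous map of the plane at bounded distance from a linear
isomorphism is onto.

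\begin{proposition}[Tileability]\label{prop:round}
Let $Q:\CC\to\R^n$ be such that $\Pi Q(z)=z$ and $Q-\iota$ is
$n^{-2}$-Lipschitz. For each $z$ choose a filling of $C(Q(z))$. Then the union
$S_Q$ of these fillings is a surface.
\end{proposition}

\begin{proof}
\emph{Injectivity.} The map $\Pi$ is injective on each filling. So let
$z\neq z'$, and let $y\in C(Q(z))$ and $y'\in C(Q(z'))$ satisfy
$\Pi y=\Pi y'$. Write $z'-z=ru$ with $r>0$ and $|u|=1$, and put
$\Delta_k=Q_k(z')-Q_k(z)$. Then
\[
\big|\Delta_k-\tfrac{2r}{n}\langle v_k,u\rangle\big|\leq r/n^2 .
\]
The lines $v_k^\perp$ are spaced by angles $\pi/n$. Let $v_j^\perp$ be one that
is closest to $u$. For $k\neq j$ we have
$|\langle v_k,u\rangle|\geq\sin\frac{\pi}{2n}\geq\frac1n$, so $\Delta_k$ is
non-zero and has the sign of $\langle v_k,u\rangle$. The open sector cut out by
the lines $v_k^\perp$, $k\neq j$, that contains $u$ also contains a half-line
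of $v_j^\perp$. So it contains a vector $w$ such that $\langle v_k,w\rangle$
and $\Delta_k$ have the same sign, in $\{-,0,+\}$, for \emph{every} $k$.

Rounding is monotone: $\Delta_k>0$ implies $y'_k\geq y_k$, and $\Delta_k<0$
implies $y'_k\leq y_k$. Hence every term of
\[
0=\langle\Pi y'-\Pi y,w\rangle=\sum_k(y'_k-y_k)\langle v_k,w\rangle
\]
is non-negative, and therefore zero. This gives $y_k=y'_k$ for $k\neq j$. Then
$\Pi y=\Pi y'$ gives $y=y'$.

\emph{Surjectivity.} The continuous map $\Pi\theta_iQ$ moves points by at most
$n/2$. Given $w\in\CC$, there is thus a bounded sequence $(z_i)$ with
$\Pi\theta_iQ(z_i)=w$. By \eqref{eq:limit}, $w\in\Pi C(Q(z))$ for a limit point
$z$. Hence $w\in\Pi S_Q$.

Finally, the squares of the fillings project to tiles with disjoint interiors.
These form a locally finite family, so their union is closed. The other faces
are countably many and project to a null set. So the tiles cover $\CC$, and by
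injectivity $S_Q$ is the union of these squares.
\end{proof}

One patch is stable under small changes of $Q$. The \emph{star} $\St$ is the
union of the $2n$ squares $\rho^j([0,1]e_0+[0,1]e_1)$. Its projection contains
the closed unit disc and lies in the disc of radius $2$.

\begin{lemma}[Stable stars]\label{lem:star}
There is $\eta>0$, depending only on $n$, with the following property. If $Q$
is as in Proposition~\ref{prop:round}, $y\in\Z^n$, and
$\|Q(z)-\iota(z)-y^*\|\leq\eta$ for all $z$, then $y+\St\subset S_Q$.
\end{lemma}

\begin{proof}
Replacing $Q$ by $z\mapsto Q(z+\Pi y)-y$, we may assume $y=0$. The hypothesis
is then invariant under rotation, so it suffices to find the square
$[0,1]e_0+[0,1]e_1$. There is a point $z_0$ on the bisector of $v_0$ and $v_1$
with
\[
\iota(z_0)_k=\frac{\cos\big((2k-1)\pi/2n\big)}{2\cos(\pi/2n)} .
\]
This equals $\frac12$ for $k=0,1$ and has modulus less than $\frac12$ for
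$2\leq k<n$. The map $(Q_0,Q_1)$ is within $\eta$ of the linear isomorphism
$(\iota_0,\iota_1)$. So it takes the value $(\frac12,\frac12)$ at some $z$, and
$|z-z_0|=O(\eta)$. For small $\eta$ the other coordinates of $Q(z)$ lie in
$(-\frac12,\frac12)$. Then $C(Q(z))$ is the required square.
\end{proof}

\section{Rounding substitutions: cut-and-project tilings with $2n$-fold
rotational symmetry}\label{sec:main}

We build $\T_1$ and $\T_{2n}$ together. Let $q\in\{1,2n\}$, and put
\[
L=L_\V\ \text{ if }q=1,\qquad L=\Z^n\ \text{ if }q=2n.
\]
Two squares will count as the same prototile when they differ by a vector of
$L$. If $n$ is a power of two then $L=\Z^n$ in both cases.

\paragraph{The expansion.}
With $\eta$ from Lemma~\ref{lem:star}, put
\[
U=\{a\in\F:\|a\|<\eta/3\},\quad Y=\{y\in L_\V:y^*\in U\},\quad
\delta=\min(\varepsilon,\eta/3,n^{-2}).
\]
By Lemma~\ref{lem:algebra}, every point of $\CC$ is within some $R$ of $\Pi Y$.

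The field $\Q(\xi+\xi^{-1})$ is totally real of degree at least two. By
Dirichlet's unit theorem, the ring $\Z[\xi+\xi^{-1}]$ has a unit $u>1$ whose
images under all the other embeddings have modulus less than one. Replacing $u$
by a power, we may assume $u\equiv1$ modulo $2n$. Write $u=g(\xi+\xi^{-1})$
with $g\in1+2n\Z[X]$, and set
\[
M=q\,g(\rho+\rho^{-1})\,P,\qquad\lambda=qu .
\]
The matrix $M$ commutes with $\rho$ and $\tau$. It acts as $\lambda$ on $\E$
and as $0$ on $\V^\perp$. On each invariant plane of $\F$ it acts as $q$ times
another conjugate of $u$. So $\Pi M=\lambda\Pi$, and after replacing $u$ by a
high power we have
\begin{equation}\label{eq:choice}
\|Mx^*\|\leq\delta\|x\|\ \text{ for all }x\in\R^n,\qquad
\lambda\sin\tfrac\pi n\geq2(R+n).
\end{equation}
Since $u$ is a unit, $ML_\V=qL_\V$. By \eqref{eq:P}, the entries of $M$ are
rational with odd denominators, and they are even integers if $q=2n$. In both
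cases $ML\subset L$.

\paragraph{The substitution.}
Let $\mathcal K$ be the union of all squares of $\R^n$.

\begin{lemma}\label{lem:equiv}
One can choose a filling $\Phi(\omega)$ of $C(M\omega)$ for each
$\omega\in\mathcal K$ so that
\[
\Phi(\rho\omega)=\rho\Phi(\omega),\qquad
\Phi(\omega+y)=\Phi(\omega)+My\quad(y\in L),
\]
and so that $\tau\Phi(\omega)=\Phi(\omega)$ for $\omega$ on the segment
$[0,e_0]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of maps $\omega\mapsto\rho^j\omega+y$ with $y\in L$.
The associated map $x\mapsto\rho^jx+My$ carries fillings of $C(M\omega)$ to
fillings of $C(M(\rho^j\omega+y))$. We choose a filling at one point of each
$\Gamma$-orbit and transport it. This is consistent provided that the filling
is unique at every $\omega$ fixed by a non-trivial $\gamma\in\Gamma$. So let us
show that $\dim C(M\omega)\leq2$ at such a point.

If $\omega\in\Z^n$, the coordinates of $M\omega$ have odd denominators and
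$C(M\omega)$ is a point. Otherwise $\omega$ is in the relative interior of an
edge or a square, which $\gamma$ preserves. The linear part $\rho^j\neq I$ of
$\gamma$ then induces a rotation of $\CC$ that preserves a set of one or two
lines. Hence $\rho^j$ or $\rho^{2j}$ equals $-I$, and so $2\omega\in L$. If
$q=2n$, then $M\omega\in\Z^n$. If $q=1$, then $P\omega=\omega$, and
$g\in1+2\Z[X]$ gives $M\omega-\omega\in\Z^n$. Thus
$\dim C(M\omega)=\dim C(\omega)\leq2$.

For $\omega\in[0,e_0]$ the point $M\omega$ is fixed by $\tau$. For even $n$ its
coordinate $n/2$ is therefore zero. So Lemma~\ref{lem:fill} provides a
$\tau$-invariant filling, which we use for this orbit. The only other point of
the segment that can lie in the orbit is $e_0-\omega$. It then receives
$Me_0-\Phi(\omega)$, which is also $\tau$-invariant.
\end{proof}

\begin{definition}[Rounding substitution]
For a square $t$, the metatile $\sigma(t)$ is the set of squares contained in
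some $\Phi(\omega)$ with $\omega\in t$.
\end{definition}

Thus $\sigma$ commutes with $\rho$, and $\sigma(t+y)=\sigma(t)+My$ for
$y\in L$. The metatile is finite and projects close to $\lambda t$, since
\begin{equation}\label{eq:close}
\|x-M\omega\|\leq\tfrac12\quad\text{and}\quad
|\Pi x-\lambda\Pi\omega|\leq\tfrac n2\qquad\text{for }x\in\Phi(\omega).
\end{equation}
Call a surface \emph{flat} if it lies within distance $1$ of $\E$.

\begin{lemma}\label{lem:flat}
Let $S$ and $S'$ be flat surfaces.
\begin{enumerate}
\item[(a)] $\sigma(S)=\bigcup_{\omega\in S}\Phi(\omega)$ is a flat surface. It
lies within $\frac12+\delta$ of $\E$ and contains all integer points closer
than $\frac12-\delta$ to $\E$.
\item[(b)] $\sigma(S)$ contains $y+\St$ for every $y\in L_\V$ with
$y^*\in2U$.
\item[(c)] Let $y\in L$. If $S$ and $S'-y$ agree over the disc $|z|\leq r$,
then $\sigma(S)$ and $\sigma(S')-My$ agree over $|z|\leq\lambda r-\frac n2$.
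If $r=1$, then $\sigma^k(S)$ and $\sigma^k(S')-M^ky$ agree over
$|z|\leq\lambda^k/2$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q(z)=Ms(z/\lambda)=\iota(z)+M\,s(z/\lambda)^*$. Then $\Pi Q(z)=z$. By
\eqref{eq:choice}, $Q-\iota$ has Lipschitz constant at most
$\delta n/(2\lambda)\leq n^{-2}$. Each point of $S$ has the same projection to
$\E^\perp$ as a vector of norm at most $1$, so $\|Q(z)-\iota(z)\|\leq\delta$.
By Proposition~\ref{prop:round}, the union of the $\Phi(\omega)$, $\omega\in S$,
is a surface and is the union of their squares. So it equals $\sigma(S)$. Each
of its points is within $\frac12$ of some $Q(z)$. Conversely, if $x\in\Z^n$ and
$\|x-\iota(z)\|<\frac12-\delta$, then $C(Q(z))=\{x\}$. This proves (a).
Lemma~\ref{lem:star} gives (b).

For (c), let $x\in\Phi(\omega)$ with $\omega\in S$ and
$|\Pi x|\leq\lambda r-\frac n2$. By \eqref{eq:close}, $|\Pi\omega|\leq r$. So
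$\omega+y\in S'$, and $x+My\in\Phi(\omega+y)\subset\sigma(S')$. Starting from
$r=1$, the radius after $k$ steps is
$\lambda^k-\frac n2\cdot\frac{\lambda^k-1}{\lambda-1}$. This is at least
$\lambda^k/2$ because $\lambda\geq n+1$.
\end{proof}

\paragraph{The symmetric fixed point.}
Apply Proposition~\ref{prop:round} to $Q=\iota$, with any fillings. This gives
a flat surface $S_0$, which contains $\St$ by Lemma~\ref{lem:star}. The surface
$\sigma(S_0)$ also contains $\St$. By Lemma~\ref{lem:flat}(c), $\sigma^k(S_0)$
and $\sigma^{k+1}(S_0)$ agree over $|z|\leq\lambda^k/2$. So they converge to a
flat surface $S$, and the same lemma gives $\sigma(S)=S$. From now on $S$
denotes this surface and $\Lambda$ its vertex set. We define $\T_q$ as its
projection.

If $L=\Z^n$ the tiles are left unlabelled. Otherwise we label the square
$x+[0,1]e_j+[0,1]e_k$ by the index $h(x)$. Two parallel squares have the same
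label exactly when they differ by a vector $y\in L$. Their metatiles then
differ by $My\in L$, which preserves labels and projects to $\lambda\Pi y$. So
$\sigma$ defines a substitution with expansion $\lambda$ on the labelled tiles
that occur in $\T_q$. There are finitely many labels, because $h$ is bounded on
$S$ and $h(\Z^n)$ is discrete.

\begin{lemma}\label{lem:prim}
The tiling $\T_q$ has global $2n$-fold symmetry, is non-periodic, and contains
every $T_{j,k}$. The substitution $\sigma$ is primitive, and $\T_q$ is legal
for it.
\end{lemma}

\begin{proof}
The surface $\rho S$ is flat, is fixed by $\sigma$ and contains $\St$. So
$\rho S=S$ by Lemma~\ref{lem:flat}(c). A period of $\T_q$ lifts to $d\in\Z^n$
with $S+d=S$. Flatness gives $d\in\E$, so $d=0$. The map $(s_j,s_k)$ is at
bounded distance from the linear isomorphism $(\iota_j,\iota_k)$, so it is
onto. It sends tiles of types other than $T_{j,k}$ to null sets, so $T_{j,k}$
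occurs.

Let $t$ be a tile of $\T_q$. By \eqref{eq:choice}, $\lambda t$ contains a disc
of radius $R+n$. So it contains the disc of radius $n$ about $\Pi y$ for some
$y\in Y$. By Lemma~\ref{lem:flat}(b), each square of $y+\St$ lies in some
$\Phi(\omega)$ with $\omega\in S$, and \eqref{eq:close} forces $\omega\in t$.
Thus every metatile contains a copy of $\St$, with the same labels.

By \eqref{eq:close} again, if a patch of $\T_q$ covers $|z|\leq r$, its image
covers $|z|\leq\lambda r-\frac n2$. So $\sigma^k(\St)$ is a patch of $\T_q$
that covers $|z|\leq\lambda^k/2$. Hence each patch of $\T_q$ appears in
$\sigma^{k+1}(t)$, for all $t$ and all large $k$. This gives both primitivity
and legality.
\end{proof}

\begin{lemma}[Edgeword]\label{lem:edge}
Suppose $L=\Z^n$. Remove from $\sigma(t)$ the tiles whose interior misses
$\lambda t$. The result is a primitive contracting edgeword substitution that
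has $\T_q$ as a legal fixed point.
\end{lemma}

\begin{proof}
Here $M$ is an integer matrix, and every integer edge is the image of $[0,e_0]$
under an element of $\Gamma$. For $\omega\in[0,e_0]$ the vector
$\theta_i(M\omega)$ is fixed by $\tau$. So its projection is real, and it
equals $0$ and $\lambda$ at the two ends of the segment.

Let $t$ be a tile of $\T_q$ and put $G_i(z)=\Pi\theta_i(Ms(z/\lambda))$. By the
above, $G_i$ fixes the corners of $\lambda t$ and maps each side into the line
that carries it. So the image of a side contains that side. Moreover, on the
boundary of $\lambda t$, the straight homotopy from $G_i$ to the identity
avoids the interior of $\lambda t$. The winding number about each interior
point is thus one, and $G_i(\lambda t)\supset\lambda t$. Let $i\to\infty$ and
use \eqref{eq:limit}. The sets $\Pi\Phi(\omega)$ with $\omega\in t$ cover
$\lambda t$, and those with $\omega$ on an edge of $t$ cover the corresponding
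side. Faces of lower dimension have no area and $\sigma(t)$ is finite, so
$\sigma(t)$ covers $\lambda t$.

For $\omega\in[0,e_0]$, the projection of $\Phi(\omega)$ is a vertex, an edge
or a patch. It is symmetric about the real axis and has no vertical edge. An
edge or a tile of it whose relative interior meets the axis must be its own
mirror image. So it is an edge on the axis, or a rhombus with a diagonal on the
axis. Hence $[0,\lambda]$ is divided into edges and diagonals, in a way that
depends only on $\Phi$. By equivariance the same word runs along every side of
every $\lambda t$. It is a palindrome because $\omega\mapsto e_0-\omega$
belongs to $\Gamma$.

A tile whose interior meets the boundary of $\lambda t$ is therefore bisected
by a side. It cannot be bisected by two sides, since they would cross at its
centre. So the trimmed metatiles define an edgeword substitution. Its matrix is
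$M$, which is contracting by \eqref{eq:choice}. Each trimmed metatile is a
patch of $\T_q$ that covers $\lambda t$, so $\T_q$ is still fixed. The star
found in Lemma~\ref{lem:prim} lies inside $\lambda t$, and the $k$-th image of
$\St$ covers $|z|\leq\lambda^k$. Primitivity and legality follow as before.
\end{proof}

\paragraph{The window.}
Lemma~\ref{lem:flat}(b) describes an open piece of the window. We now spread
it over all scales.

\begin{proposition}\label{prop:window}
The tiling $\T_q$ is a regular cut-and-project tiling over $H_q$, with window
$W=\overline{\{x^\diamond:x\in\Lambda\}}$.
\end{proposition}

\begin{proof}
The set $W$ is compact because $S$ is flat. Let $y\in L_\V$ with $y^*\in2U$.
Both $S$ and $S-y$ contain $\St$, so Lemma~\ref{lem:flat}(c) gives
\begin{equation}\label{eq:return}
s(z+\lambda^k\Pi y)=s(z)+M^ky\qquad(k\geq0,\ |z|\leq\lambda^k/2).
\end{equation}
Put
\[
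O_k=\{(a,b)\in H_q: a\in M^kU,\ b\in q^k\Z_q^n\}.
\]
Since $\F$ is open in $H_1$, this is an open symmetric neighbourhood of $0$. If
$x\in\Z^n$ and $x^\diamond\in O_k$, then
$x\in\V\cap q^k\Z^n=q^kL_\V=M^kL_\V$. As $M$ is invertible on $\F$, it follows
that $x\in M^kY$.

Call the closed discs of radius $\lambda^k/2$ centred at the points of
$\lambda^k\Pi Y$ the \emph{$k$-discs}.

\emph{Step 1: if $x\in\Z^n$ and $\Pi x$ lies in a $k$-disc, then
$x^\diamond+O_k$ is contained in $W$ when $x\in\Lambda$, and is disjoint from
$W$ otherwise.}
Write $\Pi x=z+\lambda^k\Pi y$ with $y\in Y$ and $|z|\leq\lambda^k/2$. Let
$x'\in\Z^n$ satisfy $(x'-x)^\diamond\in O_k$. Then $x'=x+M^ky'$ with
$y'\in Y$. Applying \eqref{eq:return} to $y$ and to $y+y'$ gives
\[
s(\Pi x')-x'=s(z)+M^k(y+y')-x-M^ky'=s(\Pi x)-x .
\]
So $x'\in\Lambda$ if and only if $x\in\Lambda$. The images of these points $x'$
are dense in the open set $x^\diamond+O_k$, and the claim follows.

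The $k$-discs centred at $0$ exhaust the plane, so Step 1 applies to every $x$.
Thus $x^\diamond\in\inte W$ for $x\in\Lambda$, and $x^\diamond\notin W$ for
$x\notin\Lambda$. In particular $W$ is the closure of its interior. It remains
to prove that $\mu(\partial W)=0$.

\emph{Step 2: discs of boundedly many orders cover most of the plane.}
By a \emph{box} we mean a closed axis-parallel square in $\CC$. Put
$\ell_0=2R$ and fix an integer $J\geq\max(2,3\ell_0\lambda)$. Given a box of
side $\ell\geq\ell_0$, choose $k\geq0$ with
$\ell_0\lambda^k\leq\ell<\ell_0\lambda^{k+1}$. The box contains the centre of a
$k$-disc. Cut the box into $J^2$ equal boxes. Each has diameter less than
$\frac{\sqrt2}{3}\lambda^k<\lambda^k/2$, so one of them lies in that disc.

Start from a box of side $\ell_0J^m$, and repeat this $m$ times on the boxes
not yet covered. All but at most $(J^2-1)^m$ of the $J^{2m}$ boxes of side
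$\ell_0$ are then covered by $k$-discs with $\lambda^k\leq J^m$.

\emph{Step 3: counting.}
Let $O$ be the intersection of the finitely many $O_k$ with
$\lambda^k\leq J^m$, and put
\[
X=\{x\in\Z^n:x^\diamond\in\partial W+O\}.
\]
For $x\in X$ the set $x^\diamond+O$ meets $\partial W$. By Step 1, $\Pi x$ lies
in no $k$-disc with $\lambda^k\leq J^m$. The integer points with
$x^\diamond\in W+O_0$ and with $\Pi x$ in a given box of side $\ell_0$ form a
set of bounded diameter. So there are at most $c_0$ of them, where $c_0$
depends neither on the box nor on $m$. Tile the plane by boxes of side
$\ell_0J^m$. Step 2 gives
\[
\limsup_{\ell\to\infty}\ \ell^{-2}\,\#\{x\in X:\Pi x\in[0,\ell]^2\}
\leq c_0\ell_0^{-2}(1-J^{-2})^m .
\]
By Lemma~\ref{lem:density} of the Appendices, the left side is at least
$\kappa\,\mu(\partial W)$, with $\kappa>0$ independent of $m$. Letting
$m\to\infty$ gives $\mu(\partial W)=0$.
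\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:prim} gives symmetry, non-periodicity, primitivity and legality.
Lemma~\ref{lem:edge} applies when $q=2n$, and when $q=1$ and $n$ is a power of
two. With Proposition~\ref{prop:window} this proves (a) and (b). Part (c)
follows from Schlottmann's theorem, as explained in Section~\ref{sec:settings}.
Part (d) is Lemma~\ref{lem:flat}(a) applied to $S=\sigma(S)$.
\end{proof}

Theorem~\ref{th:negative} concerns Euclidean windows only. We do not decide
whether the Planar Rosa tilings have a window in some $H_q$ with $q>1$.

\appendix
\section*{Appendices}

The first lemma is linear repetitivity, in the form we need. The argument is
that of Solomyak \cite{Sol98}.

\begin{lemma}[Repetitivity]\label{lem:rep}
Let $\T$ be legal for a primitive edgeword substitution $\sigma$.
\begin{enumerate}
\item[(a)] Every legal patch appears in $\T$.
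\item[(b)] There is $c>0$ such that the following holds for all large $k$,
every prototile $t$ and every closed disc $D$ of radius $c|\lambda|^k$. Some
translation takes $D$ into $\lambda^kt$ and takes the tiles of $\T$ meeting $D$
to tiles of $\sigma^k(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The patch $\sigma^k(t)$ covers $\lambda^kt$. Summing a geometric series shows
that it lies within $c_2|\lambda|^k$ of $\lambda^kt$, for a constant $c_2$.
Choose $a$ such that $\sigma^a(t)$ has a tile $t'$ at distance more than $c_2$
from the complement of $\lambda^at$. Then $\sigma^i(t')$ lies in the interior
of $\lambda^{a+i}t$. By primitivity it contains any given legal patch once $i$
is large. We have shown:
\begin{quote}
($*$) for all large $m$, a given legal patch appears in $\sigma^m(t)$, in the
interior of $\lambda^mt$.
\end{quote}

(a) Fix $k$. Place the patch of $\T$ meeting a large disc in some
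$\sigma^m(t)$, $m\geq k$, as in ($*$). The centre of the disc lies in
$\lambda^kt''$ for a tile $t''$ of $\sigma^{m-k}(t)$. If the disc is large
enough, it contains $\sigma^k(t'')$. So $\T$ contains a patch $\sigma^k(t'')$
for every $k$, and ($*$) gives (a).

(b) Up to translation there are finitely many legal patches all of whose tiles
meet a closed unit disc and together cover it. Choose one $m$ for which ($*$)
holds for all of them and all $t$. Let $D$ have radius $|\lambda|^j$. Place the
patch of $\T$ meeting $D$ in some $\sigma^i(t)$, $i\geq j$, as in ($*$), and
let $D'$ be the translated disc. The tiles of $\sigma^{i-j}(t)$ that meet the
unit disc $\lambda^{-j}D'$ form a patch $\mathcal P$ from our finite list.
Its image $\sigma^j(\mathcal P)$ covers a neighbourhood of $D'$, so it contains
all the tiles that meet $D'$. Now place $\mathcal P$ in $\sigma^m(t)$ as in
($*$) and apply $\sigma^j$. This proves (b) with $k=j+m$ and
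$c=|\lambda|^{-m}$.
\end{proof}

The second lemma is one half of the usual density formula for cut-and-project
sets \cite[Chapter 7]{BG13}.

\begin{lemma}[Density]\label{lem:density}
There is $\kappa>0$ such that, for every compact $B\subset H_q$ and every open
symmetric neighbourhood $O$ of $0$ in $H_q$,
\[
\liminf_{\ell\to\infty}\ \ell^{-2}\,
\#\{x\in\Z^n:\Pi x\in[0,\ell]^2,\ x^\diamond\in B+O\}\geq\kappa\,\mu(B).
\]
\end{lemma}

\begin{proof}
The group $\mathcal L=\{(\Pi x,x^\diamond):x\in\Z^n\}$ is discrete and
cocompact in $\CC\times H_q$, because $\Z^n$ is so in $\R^n$ and $\Z_q^n$ is
compact. Let $1/\kappa$ be its covolume. It projects densely to $H_q$, so its
translates of $\CC\times O$ cover $\CC\times H_q$. By cocompactness, so do its
translates of $\{|z|<r\}\times O$ for some $r$. This last set therefore
contains a Borel fundamental domain $\Omega$. At least
$\kappa(\ell-2r)^2\mu(B)$ of the sets $(\Pi x,x^\diamond)+\Omega$ meet
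$[r,\ell-r]^2\times B$. For each of them, $\Pi x\in[0,\ell]^2$ and
$x^\diamond\in B+O$.
\end{proof}

\end{document}
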